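# Birational classification of symmetric powers and spaces of rational curves of Severi–Brauer varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kollár classified products of symmetric powers, Grassmannians and spaces of genus 0 stable maps of a Severi–Brauer variety $P$ up to stable birational equivalence. He suggested that the classification might hold birationally. We prove this for every product that is not stably rational. We prove it for all products if $P$ is not minimal, is a surface, or has dimension $\equiv 1 \pmod 4$. Spaces of stable maps are treated in characteristic 0, and the other factors over any infinite field.

## 1. Introduction

Let $k$ be an infinite field. (Over a finite field every Severi–Brauer variety is split.) Let $P$ be a Severi–Brauer variety over $k$ of dimension $N-1\ge 1$ and index $i$. Let $P_0\subset P$ be a minimal twisted linear subvariety, so that $\dim P_0=i-1$. For $g\mid i$ put
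$$G_g=\operatorname{Grass}(\mathbb P^{g-1},P_0).$$
Thus $G_1=P_0$, and $G_i$ is a point. We write $\approx$ for birational equivalence over $k$.

We consider the following *basic varieties*, each with a weight.

| Variety | Weight |
|---|---|
| flags $\mathbb P^{j_1-1}\subsetneq\dots\subsetneq\mathbb P^{j_t-1}\subsetneq P$, including Grassmannians | $\gcd(j_1,\dots,j_t)$ |
| $\operatorname{Sym}^dP$, $d\ge1$ | $d$ |
| $\bar M_0(P,e)$, $e\ge 1$, $(N,e)\ne(2,2)$ | $1$ for $e$ even, $2$ for $e$ odd |

Here $\bar M_0(P,e)$ is the coarse moduli space of unpointed genus 0 stable maps of degree $e$. In the excluded case it is $\mathbb P^2$.

### Previous results

Let $X$ be a product of basic varieties, and let $g(X)$ be the gcd of $i$ and the weights of the factors. Kollár's theorem [K1] says that $X$ is **stably** birational to $G_{g(X)}$. In Remark 6 of the arXiv version he raises the possibility that "stably" can be dropped, and in particular that
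$$\operatorname{Sym}^dP\approx \operatorname{Grass}(\mathbb P^{(d,i)-1},P)\times\mathbb P^m.\tag{$*$}$$
The birational results known to me are the following.

* Mattuck [M] proved that $\operatorname{Sym}^d\mathbb P^n$ is rational.
* Krashen and Saltman [KS] described $\operatorname{Sym}^dP$ for $d\le N$. Together with Florence's theorem on Grassmannians [F], this gives $(*)$ for $d\le N$. For surfaces, see also the stable results in [P].
* Over $\mathbb C$, the space $\bar M_0(\mathbb P^n,e)$ is rational; see Kim–Pandharipande [KP], who use results of Katsylo and Bogomolov. Over a general field of characteristic 0, Iyer [I, Theorem A(b)] obtains its rationality for $e\ge3$ conditionally on the $k$-rationality of the moduli space of binary forms.

### New results

**Theorem 1.** *Let $X$ be a product of basic varieties and let $g=g(X)$. If some factor is $\bar M_0(P,e)$, assume $\operatorname{char}k=0$. If $g\neq N$, then*
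$$X\approx G_g\times\mathbb P^{\dim X-g(i-g)}.$$
*The same conclusion holds for $g=N$ in each of the following cases:*

1. *$N=3$;*
2. *$N\equiv2\pmod 4$;*
3. *$P$ has period 2, and every factor $\operatorname{Sym}^dP$ has $d\le N(N+1)/2$.*

Since $g\mid i\mid N$, the equality $g=N$ occurs only when $P$ is minimal and $X$ is stably rational. In particular, $(*)$ holds for all $d$ if $P$ is not minimal, and for all $d$ not divisible by $N$ if $P$ is minimal.

**Corollary 2.**

1. *Two products $X,X'$ covered by Theorem 1 are birational if and only if $\dim X=\dim X'$ and $g(X)=g(X')$.*
2. *In characteristic 0, for every $P$ and $(N,e)\ne(2,2)$, the space $\bar M_0(P,e)$ is birational to $P\times\mathbb P^m$ for $e$ even, and to $\operatorname{Grass}(\mathbb P^1,P)\times\mathbb P^m$ for $e$ odd, for suitable $m$. In particular, $\bar M_0(\mathbb P^n,e)$ is rational over $\mathbb Q$ for all $n,e\geq 1$.*
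3. *Let $Q$ be a Severi–Brauer variety of the same dimension as $P$ that generates the same subgroup of $\operatorname{Br}k$. If $d\nmid i$ and $N\nmid d$, then $\operatorname{Sym}^dP\approx\operatorname{Sym}^dQ$.*

The analogue of part 3 for $d=1$ is Amitsur's conjecture, known when $N$ is not a prime power [K2]. Part 3 has no such restriction.

**What is not proved.** I do not know whether $\operatorname{Sym}^{rN}P$ is rational for minimal $P$ and $r\ge2$ outside cases 1–3. In characteristic 0 this is the only remaining gap in the birational form of Kollár's theorem. I do not treat $\bar M_0(P,e)$ in positive characteristic.

**Method.** The extra variables are removed by two lemmas in §3. The first extends the linear-section argument in Kollár's proof of the Krashen–Saltman theorem. The second trades the variables spent on lowering the index of $P$ for a unipotent group of the same dimension. We also use the classical no-name and section methods of invariant theory [D].

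## 2. Preliminaries

Varieties are geometrically integral, and quotients are taken birationally. An action is *generically free* if a dense invariant open set is a torsor over its quotient. Write
$$X\succeq Y\quad\text{if}\quad X\approx Y\times\mathbb A^m\text{ for some }m\ge0 .$$
This relation is transitive. If $X\succeq Z$, $Y\succeq Z$ and $\dim X\ge\dim Y$, then $X\succeq Y$.

A *twisted vector space* $V$ over $k$ is a vector space over $k^s$ with semilinear Galois operators that compose up to a scalar 2-cocycle. It has a class $[V]\in\operatorname{Br}k$, which is additive under tensor products. Every $\mathrm{PGL}(V)$-equivariant construction descends to $k$. This gives the variety of lines $\mathbb P(V)$, the Grassmannians $\operatorname{Gr}(j,V)$, and the flag varieties $\operatorname{Fl}(j_1,\dots,j_t;V)$.

Twisted subspaces have complements, and subspaces and quotients inherit the cocycle. If $V$ and $V'$ have the same cocycle, then $\operatorname{Hom}(V,V')$ is an ordinary $k$-vector space. We write $P=\mathbb P(V)$ and $P_0=\mathbb P(V_0)$, so that $V\cong V_0^{N/i}$.

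We use the following known facts.

* **(F1)** $\operatorname{Gr}(j,V)$ has a point over an extension $K$ if and only if $\operatorname{ind}V_K\mid j$. It is then $K$-rational. Also, the index of a multiple of $[V]$ divides $\operatorname{ind}V$.
* **(F2)** (No-name lemma.) If $H$ acts generically freely on $Y$ and $E\to Y$ is an equivariant vector or affine bundle, then $E/H\succeq Y/H$. Linear projections are vector bundles, so $\mathbb P(V'\oplus V'')\succeq\mathbb P(V')$. Likewise $\operatorname{Sym}^d(Y\times\mathbb A^s)\approx\operatorname{Sym}^dY\times\mathbb A^{ds}$ if $\dim Y>0$.
* **(F3)** [F] For $0<j<N$ we have $\operatorname{Gr}(j,V)\succeq\operatorname{Gr}((j,N),V)$. If $V',V''$ have coprime dimensions, then $\mathbb P(V'\otimes V'')\succeq\mathbb P(V')\times\mathbb P(V'')$.
* **(F4)** [KS], [K1] For $d\le N$ we have $\operatorname{Sym}^dP\succeq\operatorname{Gr}(d,V)$. In particular, $\operatorname{Sym}^NP$ is rational.

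The next statement is an easy consequence of Florence's theorem.

**Lemma 3.** *We have $\operatorname{Fl}(j_1,\dots,j_t;V)\succeq G_g$, where $g=\gcd(i,j_1,\dots,j_t)$. For $a,b\mid i$ we have $G_a\times G_b\succeq G_{(a,b)}$.*

*Proof.* First consider $\operatorname{Gr}(j,V)$. Suppose that $V=V'\oplus V_0$ with $V'\neq0$. If $j\le\dim V'$, projection gives $\operatorname{Gr}(j,V)\dashrightarrow\operatorname{Gr}(j,V')$, with generic fibre $\operatorname{Hom}(S,V_0)$ over $S$. Otherwise $j>i$, and intersection with $V'$ gives $\operatorname{Gr}(j,V)\dashrightarrow\operatorname{Gr}(j-i,V')$, with generic fibre $\operatorname{Hom}(V_0,V'/S)$. Both fibres are ordinary vector spaces. By induction we reach $V_0$, where the Grassmannian is a point or (F3) applies.

Now let $t\ge2$. Over the function field of $\operatorname{Fl}(j_2,\dots,j_t;V)$, let $T$ be the tautological space of dimension $j_2$. Its index $i'$ divides $i,j_2,\dots,j_t$, so $(j_1,i')=(g,i')$. Since $g\le j_1\le j_2-g$, the first paragraph and a comparison of dimensions give $\operatorname{Gr}(j_1,T)\succeq\operatorname{Gr}(g,T)$. Hence
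$$\operatorname{Fl}(j_1,j_2,\dots,j_t;V)\succeq\operatorname{Fl}(g,j_2,\dots,j_t;V)\succeq\operatorname{Gr}(g,V)\succeq G_g.$$
In the middle step the generic fibre is a tower of Grassmannians, all rational by (F1).

For the product we may assume $a,b<i$, so that $a+b\le i$. The sum map $G_a\times G_b\dashrightarrow\operatorname{Gr}(a+b,V_0)$ has generic fibre birational to $\operatorname{Gr}(a,T)\times\operatorname{Gr}(b,T)$, where $\dim T=a+b$. By (F1), the second factor is rational over the function field of the first. So $G_a\times G_b\succeq\operatorname{Fl}(a,a+b;V_0)\succeq G_{(a,b)}$. ∎

**Lemma 4.** *Let $C$ be a smooth projective curve of genus 0 with a line bundle of degree $r\ge1$. Let $V$ be a twisted space of dimension $N\ge1$. Then $\operatorname{Sym}^{rN}(\mathbb P(V)\times C)$ is rational.*

*Proof.* The line bundle gives an embedding $\mathbb P(V)\times C\subset\mathbb P(V^{r+1})$. The image is nondegenerate, of degree $rN$ and codimension $rN-1$. So a general linear subspace of dimension $rN-1$ meets it in $rN$ distinct points, and these span the subspace. Intersection therefore defines a map
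$$\operatorname{Gr}(rN,V^{r+1})\dashrightarrow\operatorname{Sym}^{rN}(\mathbb P(V)\times C),$$
and the linear span is a left inverse. Both sides have dimension $rN^2$, so the map is birational. Apply (F1). ∎

**Corollary 5.** *If $i<N$ and $i\mid d$, then $\operatorname{Sym}^dP$ is rational.*

*Proof.* By (F2), $P\succeq P_0\times\mathbb P^1$, and hence $\operatorname{Sym}^dP\succeq\operatorname{Sym}^d(P_0\times\mathbb P^1)$. Apply Lemma 4. ∎

## 3. Two cancellation lemmas

Let $R$ be a twisted space and $\mu:Y\dashrightarrow\mathbb P(R)$ a rational map. Call a dominant map $\pi:Y\dashrightarrow X$ *$\mu$-linear of dimension $s$* if $\mu$ maps its generic fibre birationally onto an $s$-dimensional twisted linear subvariety of $\mathbb P(R)_{k(X)}$. A map to an ordinary vector space is regarded as a map to its projective closure.

**Lemma 6 (slicing).** *Let $Y\dashrightarrow X$ and $Y\dashrightarrow X'$ be $\mu$-linear of dimensions $s\le s'$. Assume that $\operatorname{ind}R\mid s$ and that $k(X')$ splits $R$. Then $X\succeq X'$.*

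*Proof.* Shrink $Y$ so that all the maps are morphisms. Let $\mathcal G$ be the Grassmannian of linear subspaces $\Lambda\subset\mathbb P(R)$ of codimension $s$. It is rational by (F1). The incidence scheme
$$I=\{(y,\Lambda):\mu(y)\in\Lambda\}$$
is a twisted Grassmann bundle over $Y$, hence a variety.

The generic $\Lambda$ meets an $s$-plane in one reduced point, so $I\to X\times\mathcal G$ is birational. Similarly, the generic fibre of $I\to X'\times\mathcal G$ is birational to a linear subspace of dimension $s'-s$ of a split projective space. We obtain a birational map
$$X\times\mathcal G\dashrightarrow X'\times\mathbb A^{s'-s}\times\mathcal G$$
over $\mathcal G$. Since $\mathcal G(k)$ is dense, we can restrict it to the fibres over a general $k$-point. ∎

For a twisted subspace $S\subset V$, let $U_S=1+\operatorname{Hom}(V/S,S)$. This is a vector group contained in $\operatorname{Aut}\mathbb P(V)$.

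**Lemma 7 (exchange).** *Let $\operatorname{Aut}P$ act generically freely on a variety $X$. Let $L$ be the function field of the quotient, let $\mathcal X$ be the generic torsor over $L$, and put*
$$P'=(\mathcal X\times_L P_L)/\operatorname{Aut}P.$$
*Suppose that $0<j<N$ and that the index of the Severi–Brauer variety $P'$ divides $j$. Let $K=k(\operatorname{Gr}(j,V))$, and let $S\subset V_K$ be the tautological subspace. Then there is a $k$-isomorphism of fields*
$$k(X)\cong K(X)^{U_S}.$$
*In particular, if $X_K/U_S$ is $K$-rational, then $X\succeq\operatorname{Gr}(j,V)$.*

*Proof.* Write $P'=\mathbb P(W)$. Then $\mathcal X=\operatorname{Isom}(P',P_L)$, with $\operatorname{Aut}P$ acting by composition. The field $K(X)^{U_S}$ consists of the rational functions on $\mathcal X\times_L\operatorname{Gr}(j,V_L)$ that are invariant under $(\phi,S)\mapsto(u\phi,S)$ for $u\in U_S$.

The change of variables $T=\phi^{-1}S$ identifies this product with $\mathcal X\times_L\operatorname{Gr}(j,W)$. The relation becomes $(\phi,T)\sim(\phi u,T)$ for $u\in U_T$.

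By hypothesis, $W=T_0\oplus T_1$ over $L$ with $\dim T_0=j$. The group $\Omega=1+\operatorname{Hom}(T_0,T_1)$ is identified with a dense open subset of $\operatorname{Gr}(j,W)$ by $\omega\mapsto\omega T_0$. Put $\psi=\phi\omega$. In the coordinates $(\psi,\omega)$ the relation is $(\psi,\omega)\sim(\psi u,\omega)$ for $u\in U_{T_0}$. Thus $K(X)^{U_S}$ is the function field of $(\mathcal X/U_{T_0})\times\Omega$.

Torsors under a vector group over a field are trivial, so $\mathcal X$ is $L$-birational to $(\mathcal X/U_{T_0})\times U_{T_0}$. Both $\Omega$ and $U_{T_0}$ are affine spaces of dimension $j(N-j)$. Hence $K(X)^{U_S}\cong L(\mathcal X)=k(X)$. ∎

## 4. Symmetric powers

The group $\operatorname{Aut}P$ does not act generically freely on $\operatorname{Sym}^{N+1}P$, so we treat this power first, by slicing. The tool is a symmetric version of the classical reconstruction of an operator from its moments.

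Let $R\subset V\otimes V$ be the space of symmetric tensors. We view its elements as symmetric bilinear forms on $V^*$, or as maps $V^*\to V$. Let $\hat P\subset R$ be the variety of tensors of rank one. It is the punctured Veronese cone, and it spans $R$ in every characteristic. For $\{(u_a,x_a)\}\in\operatorname{Sym}^d(\hat P\times\mathbb A^1)$ put
$$q_m=\sum_a x_a^mu_a\in R .$$

**Lemma 8.** *Over $k^s$, the following maps from $\operatorname{Sym}^d(\hat P\times\mathbb A^1)$ are birational:*

*(a) for $d=N+1$, the map $\bigl(q_0,\ q_1,\ q_2-q_1q_0^{-1}q_1,\ \sum x_a\bigr)$ to $R\times R\times\hat P\times\mathbb A^1$;*

*(b) for $d=rN$, the map $(q_0,\dots,q_{2r-1})$ to $R^{2r}$.*

*Proof.* Over any extension field, a point of the source with distinct $x_a$ is equivalent to an isomorphism class of quadruples $(W,b,x,\iota)$, where:

* $W$ is a $d$-dimensional space with a nondegenerate symmetric bilinear form $b$;
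* $x$ is a self-adjoint operator with distinct eigenvalues;
* $\iota:V^*\to W$ is linear, with nonzero projection to every eigenline of $x$.

In one direction, take $W=\bigoplus V^*/\ker u_a$, $b=\bigoplus u_a$ and $x=\bigoplus x_a$. In the other, the eigenlines are orthogonal, and $u_a$ is the pullback of the form on the $a$-th eigenline. Both constructions are compatible with Galois descent. We have $q_m=b(x^m\iota\,\cdot\,,\iota\,\cdot\,)$.

In both cases the source and the target have dimension $d(N+1)$. So it suffices to reconstruct the generic quadruple rationally from its image.

(a) The form $q_0$ is generically nondegenerate, so $W=V^*\perp\ell$ with $\dim \ell=1$. In this decomposition
$$x=\begin{pmatrix}q_0^{-1}q_1&w^*\\ w&c\end{pmatrix},$$
where $w:V^*\to\ell$ is linear and $w^*$ is its adjoint. We have $w\neq0$, since otherwise $\ell$ would be an eigenline to which $\iota$ projects trivially. Therefore
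$$\rho:=q_2-q_1q_0^{-1}q_1=b(w\,\cdot\,,w\,\cdot\,)$$
has rank one. We recover $(\ell,b|_\ell,w)$ as $V^*/\ker\rho$, with the form $\rho$ and the quotient map. Finally, $c=\sum x_a-\operatorname{tr}(q_0^{-1}q_1)$.

(b) The $d$ general points of $P\times\mathbb A^1$ impose independent conditions on the $d$-dimensional space $V^*\otimes\langle1,x,\dots,x^{r-1}\rangle$. So $(\iota,x\iota,\dots,x^{r-1}\iota)$ identifies $(V^*)^r$ with $W$. In these coordinates $\iota$ is the first inclusion. The forms $b$ and $b(x\,\cdot\,,\cdot\,)$ have block matrices $(q_{m+m'})$ and $(q_{m+m'+1})$, with $0\le m,m'<r$. These determine $x$. ∎

**Proposition 9.**

*(a) $\operatorname{Sym}^{N+1}P\succeq P$.*

*(b) If $2[V]=0$, $N\mid d$ and $d\le N(N+1)/2$, then $\operatorname{Sym}^dP$ is rational.*

*Proof.* Put $d=N+1$ in (a) and $d=rN$ in (b). In both cases $d\le\dim R$, so $d$ general elements $u_a\in\hat P$ are linearly independent.

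Let $\mathbb G_m$ act by scaling tensors, and consider
$$\tilde Y=\operatorname{Sym}^d(\hat P\times\mathbb A^1)/\mathbb G_m\longrightarrow Y=\operatorname{Sym}^d(\hat P)/\mathbb G_m\longrightarrow\operatorname{Sym}^dP,$$
together with $\mu=[q_0]:Y\dashrightarrow\mathbb P(R)$. The maps of Lemma 8 commute with $\mathrm{GL}(V)\times\mathbb G_m$. After dividing by $\mathbb G_m$, everything is $\mathrm{PGL}(V)$-equivariant, and so descends to $k$.

Let $K=k(\mathbb P(R))$, and let $\tilde Y_\eta$ and $Y_\eta$ be the generic fibres over $\mathbb P(R)$. The space $R'=\operatorname{Hom}(\langle q_0\rangle,R_K)$ is an ordinary $K$-vector space. Lemma 8 shows that $\tilde Y_\eta$ is $K$-birational to $R'\times Z$, with first coordinate $q_1$. In case (a), $Z$ is the product of $\mathbb A^1$ with the cone over $P_K\subset \mathbb P(R')$, so $Z\succeq P_K$. In case (b), $Z=(R')^{2r-2}$. In particular, $\tilde Y_\eta$ and $Y_\eta$ are geometrically integral.

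On the fibres of $\tilde Y_\eta\to Y_\eta$, the map $q_1$ is $(x_a)\mapsto\sum x_au_a$, which is linear and injective. So $\tilde Y_\eta\to Y_\eta$ is $q_1$-linear of dimension $d$. The projection $\tilde Y_\eta\dashrightarrow Z$ is $q_1$-linear of dimension $\dim R\ge d$. Lemma 6, applied over $K$, gives $Y_\eta\succeq Z$.

Consequently $Y\approx\mathbb P(R)\times X'$ over $\mathbb P(R)$, where $X'=P\times\mathbb A^m$ in (a) and $X'=\mathbb A^m$ in (b). The projection $Y\dashrightarrow X'$ is $\mu$-linear of dimension $\dim R-1$. By the independence of the $u_a$, the map $Y\to\operatorname{Sym}^dP$ is $\mu$-linear of dimension $d-1$.

Finally, $[R]=2[V]$. In (a), the index of $R$ divides $N=d-1$, and $k(X')$ splits $R$. In (b), $R$ is split. So Lemma 6 applies again and gives $\operatorname{Sym}^dP\succeq X'$. ∎

**Theorem 10.** *If $g=(d,i)<N$, then $\operatorname{Sym}^dP\succeq G_g$.*

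*Proof.* If $g=i$, this is Corollary 5. Otherwise $\dim P_0>0$, and $\operatorname{Sym}^dP\succeq\operatorname{Sym}^dP_0$ by (F2). So we may assume $N=i$ and $N\nmid d$.

If $N=2$, then $d$ is odd, and $\operatorname{Sym}^dP=|\mathcal O_P(d)|$ is a Severi–Brauer variety of class $[V]$; apply (F2). If $d<N$, use (F4) and Lemma 3. If $d=N+1$, use Proposition 9(a). It remains to treat $N\ge3$ and $d\ge N+2$. We apply Lemma 7 to $X=\operatorname{Sym}^dP$.

*Generic freeness.* Ordered $d$-tuples in linearly general position form an $\operatorname{Aut}P$-torsor over an open set $M\subset(\mathbb P^{N-1})^{d-N-1}$, because the first $N+1$ points form a projective frame. It suffices to show that $S_d$ acts faithfully on $M$. Since $d\ge5$, a nontrivial kernel would contain the cycle $(123)$. But this cycle changes the cross-ratio of the four hyperplanes $\langle p_a,p_5,\dots,p_{N+2}\rangle$, $1\le a\le4$.

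*The index.* The universal cycle descends to a zero-cycle of degree $d$ on $P'$. So $\operatorname{ind}P'$ divides $(d,N)=g$. Choose $j=1$ if $g=1$, and $j=N-g$ if $g>1$.

*The quotient.* Write $V_K=S\oplus\bar V$ and $\bar P=\mathbb P(\bar V)$. Note that $\dim\bar P\ge1$. Projection from $\mathbb P(S)$ is the vector bundle $\operatorname{Hom}(\mathcal O(-1),S)$ over $\bar P$. Hence $X_K\dashrightarrow\operatorname{Sym}^d\bar P$ is generically a vector bundle, with fibre $\bigoplus_a\operatorname{Hom}(\langle\bar v_a\rangle,S)$ over $\{[\bar v_a]\}$.

The group $U_S\cong\operatorname{Hom}(\bar V,S)$ acts on this fibre by translations, through the restriction map. This linear map is injective, because the $\bar v_a$ span $\bar V$. Therefore, over $K$,
$$X_K/U_S\approx\operatorname{Sym}^d\bar P\times\mathbb A^m,\qquad m=j(d-N+j).$$

If $g=1$, then $\bar P\cong\mathbb P^{N-2}_K$, and the quotient is rational by Corollary 5. If $g>1$, then $d>N\ge2g\ge4$, so
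$$m=(N-g)(d-g)\ge2(d-g)\ge d .$$
Hence $X_K/U_S\succeq\operatorname{Sym}^d(\bar P\times\mathbb P^1)$. This is rational by Lemma 4, since $\dim\bar V=g$ divides $d$.

Lemmas 7 and 3 now give $X\succeq\operatorname{Gr}(j,V)\succeq G_g$. ∎

## 5. Further stably rational symmetric powers

**Proposition 11.** *If $N\equiv2\pmod4$ and $N\mid d$, then $\operatorname{Sym}^dP$ is rational.*

*Proof.* Primary decomposition and (F3) give $P\succeq\mathbb P(V')\times C$, where $C$ is a conic and $\dim V'=N/2$. We have $d=r\dim V'$ with $r$ even, so $C$ has a line bundle of degree $r$. Apply (F2) and Lemma 4. ∎

**Proposition 12.** *If $N=3$ and $3\mid d$, then $\operatorname{Sym}^dP$ is rational.*

*Proof.* The case $d=3$ is (F4). In particular, $k$-points are dense in $\operatorname{Sym}^3P$. We argue by induction on $d$.

*Step 1: a reduction.* Let $\Sigma\approx P$ be a smooth projective surface. Suppose it has a very ample line bundle $\mathcal H$ of sectional genus at most $d-3$, with $\dim|\mathcal H|\ge d+3$. We claim that $\operatorname{Sym}^dP\succeq\operatorname{Sym}^{d-3}P$.

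Take a general $k$-point $z$ of $\operatorname{Sym}^3\Sigma$. A general member of $|\mathcal H|$ through $z$ is smooth. Choose a subsystem $\mathbb P^d$ of curves through $z$ whose generic member $C$ is smooth.

For $j\le d$, a general set of $j$ points of $\Sigma$ imposes independent conditions on this subsystem. The resulting incidence variety is birational to $\operatorname{Sym}^j\Sigma\times\mathbb P^{d-j}$. It has dimension $d+j$, so it dominates $\mathbb P^d$, with generic fibre open in $\operatorname{Sym}^jC$.

For $j=d-3$ and $j=d$, the map $\operatorname{Sym}^jC\to\operatorname{Pic}^j_C$ is surjective, and its generic fibre is a Severi–Brauer variety. Adding $z$ identifies the two Picard varieties and embeds the first generic fibre linearly in the second. By (F2), $\operatorname{Sym}^dC\succeq\operatorname{Sym}^{d-3}C$ over $k(\mathbb P^d)$. This proves the claim.

*Step 2: choosing $\mathcal H$.* Blow up $c\in\{0,1,2\}$ general effective zero-cycles of degree 3 on $P$. This gives a del Pezzo surface $\Sigma$ of degree $9-3c$, with exceptional divisor $E$. Put $\mathcal H=\mathcal O_P(3f)(-2E)$.

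This bundle is very ample for $(f,c)=(1,0)$. It is also very ample for all $f\ge2$, being $-2K_\Sigma$ plus a base point free class. With $t_f=9f(f+1)/2$, its sectional genus is $t_{f-1}+1-3c$, and $\dim|\mathcal H|\ge t_f-9c$. So Step 1 applies when
$$t_{f-1}+4-3c\le d\le t_f-9c-3 .$$

* For $c=0$ and $f\ge1$, this covers $t_{f-1}+6\le d\le t_f-3$.
* For $c=2$ and $f\ge3$, it covers $d=t_{f-1}$ and $d=t_{f-1}+3$.
* For $(f,c)=(2,1)$, it covers $d=12$.

Among the multiples $d\ge6$ of 3, only $d=9$ remains.

*Step 3: $d=9$.* Let $C$ be the generic member of $|-K_P|\cong\mathbb P^9$. Then $\operatorname{Sym}^9P$ and $\operatorname{Sym}^9C$ have the same function field. Let $\mathcal L$ be the generic point of $\operatorname{Pic}^3_C$, and let $W=H^0(\mathcal L)$, a twisted space of dimension 3.

Translation by $\mathcal O_P(2)$ identifies $\operatorname{Pic}^3_C$ with $\operatorname{Pic}^9_C$. The generic fibre of $\operatorname{Sym}^9C\to\operatorname{Pic}^9_C$ is then $\mathbb P(H^0(\mathcal L(2)))$. The nonzero multiplication map $W\otimes S^2V^*\to H^0(\mathcal L(2))$ shows that its class is $[W]-2[V]=[W]+[V]$. It has dimension 8, so it is isomorphic to $\mathbb P(W\otimes V)$.

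An open subset of $\mathbb P(W\otimes V)$ parametrizes the embeddings $\iota:C\to P$ with $\iota^*\mathcal O(1)=\mathcal L$. So $\operatorname{Sym}^9P$ is birational to the 18-dimensional variety of pairs $(C,\iota)$, where $C\subset P$ is a smooth cubic and $\iota$ is a second embedding of $C$ as a cubic in $P$.

A general codimension 3 linear section of the Segre variety $P\times P$ is the graph of such an $\iota$: both projections map it isomorphically onto smooth determinantal cubics. The linear space is recovered as the span of the curve. Since $\operatorname{Gr}(3,V^*\otimes V^*)$ has dimension 18, it is birational to the variety of pairs. It is rational by (F1). ∎

## 6. Spaces of rational curves

In this section $\operatorname{char}k=0$. Put $\epsilon=1$ for $e$ even and $\epsilon=2$ for $e$ odd.

**Theorem 13.** *If $(N,e)\neq(2,2)$, then $X=\bar M_0(P,e)$ satisfies $X\succeq G_{(\epsilon,i)}$.*

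For $e=1$ we have $X=\operatorname{Gr}(2,V)$, and Lemma 3 applies.

For $e=2$, send a conic to the plane it spans. The generic fibre over $\operatorname{Gr}(3,V)$ is birational to $\mathbb P(S^2T^*)$, where $T$ is the tautological space. Its class is $-2[T]=[T]$. So $X\succeq\operatorname{Fl}(1,3;V)\succeq G_1$ by (F2) and Lemma 3.

From now on $e\ge3$. Let $B_e$ be the space of binary forms of degree $e$, with basis $m_a=s^{e-a}t^a$, and let $H=\mathrm{PGL}_2$. Then
$$X\approx\mathbb P(V\otimes B_e)/H .$$
We write elements of $V\otimes B_e$ as $f=\sum f_a\otimes m_a$. The action of $H$ is generically free, since a general map $\mathbb P^1\to\mathbb P^1$ of degree at least 3 has no nontrivial deck transformation. By (F2),
$$\bar M_0(\mathbb P(V),e)\succeq\bar M_0(\mathbb P(V'),e)\quad\text{if }V'\subset V\text{ and }\dim V'\ge2.\tag{1}$$

Let $H_0\subset H$ be the normalizer of the diagonal torus. Projectively, it acts by $m_a\mapsto\lambda^am_a$ and $m_a\mapsto m_{e-a}$. Let $B^\circ$ be the span of the *middle* monomials, meaning those with $|2a-e|\le2$. There are two of them for $e$ odd and three for $e$ even.

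**Lemma 14.** *The group $H_0$ acts generically freely on $\mathbb P(V\otimes B^\circ)$, and $\mathbb P(V\otimes B^\circ)/H_0\succeq\operatorname{Gr}(\epsilon,V)$.*

*Proof.* The torus has consecutive weights. An element outside the torus interchanges the lines spanned by the first and last coefficients, and these are generically distinct. So the generic stabilizer is trivial.

For $e$ odd the quotient is $\operatorname{Sym}^2P$, and (F4) applies. For $e$ even, write the coefficients as $(f_-,f_c,f_+)$ and map to $[f_c]\in P$. Over $K=k(P)$ the generic fibre is $(K^N\oplus K^N)/H_0$. Here the torus acts with weights $-1$ and $1$, and the involution swaps the summands. The product $f_-f_+\in S^2K^N$ identifies this quotient birationally with a cone over $\operatorname{Sym}^2\mathbb P^{N-1}$, which is rational. ∎

### Step 1: index at most 2

By (1) we may assume $N=2$. Choose a nondegenerate bilinear form $\beta$ on $V$, symmetric for $e$ odd and alternating for $e$ even, such that the point $[\beta]$ is defined over $k$. This is possible because $2[V]=0$.

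Let $\langle\ ,\ \rangle$ be the $\mathrm{SL}_2$-invariant pairing on $B_e$. It is $(-1)^e$-symmetric, and $\langle m_a,m_b\rangle\ne0$ exactly when $a+b=e$. The formula
$$\gamma_f(\xi)=\sum_{a,b}\beta(f_a,f_b)\,\langle\xi m_a,m_b\rangle\qquad(\xi\in\mathfrak{sl}_2)$$
defines an $H$-equivariant map $\gamma:\mathbb P(V\otimes B_e)\dashrightarrow\mathbb P(\mathfrak{sl}_2^*)$ over $k$. By the choice of $\beta$, the terms $(a,b)$ and $(b,a)$ are equal. So the values on the standard basis of $\mathfrak{sl}_2$ are
$$\gamma_+=c_+\beta(f_0,f_{e-1})+\cdots,\qquad\gamma_-=c_-\beta(f_e,f_1)+\cdots,\qquad\gamma_0=c_0\beta(f_0,f_e)+\cdots .$$
The constants are nonzero, and the omitted terms involve only $f_1,\dots,f_{e-1}$.

Let $B'=\langle m_1,\dots,m_{e-1}\rangle$, which contains $B^\circ$. The open set $\beta(f_1,f_{e-1})\ne0$ of $\mathbb P(V\otimes B')$ is nonempty because $e\ge3$. Over it, the equations $\gamma_+=\gamma_-=0$ define an $H_0$-equivariant affine bundle $\Gamma$ of rank 2.

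In a fibre of $\Gamma$, the vectors $f_0$ and $f_e$ move along affine lines with directions $f_{e-1}^\perp$ and $f_1^\perp$. These directions are not orthogonal, since $\dim V=2$ and $\beta(f_1,f_{e-1})\neq0$. Hence $\gamma_0$ does not vanish identically on $\Gamma$.

Thus $\Gamma\cap\{\gamma_0\ne0\}$ is a nonempty $H_0$-stable open subset of the fibre of $\gamma$ over the point $\gamma_+=\gamma_-=0$. That point has an open $H$-orbit and stabilizer $H_0$. So $H\times^{H_0}\Gamma\to\mathbb P(V\otimes B_e)$ is birational, and $X\approx\Gamma/H_0$. By (F2) and Lemmas 14 and 3,
$$X\succeq\mathbb P(V\otimes B')/H_0\succeq\mathbb P(V\otimes B^\circ)/H_0\succeq G_{(\epsilon,i)}.$$

### Step 2: $N\ge e+1$

First let $N=e+1$. A general $f$ is an isomorphism $B_e^*\to V$, so it gives an embedding $\mathfrak{sl}_2\to\operatorname{End}V$. Up to sign, the image $h_f$ of the standard diagonal element satisfies $h_ff_a=(e-2a)f_a$. Put
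$$Y=\mathbb P(V\otimes B_e)/H_0,\qquad\mu(f)=[h_f]\in\mathbb P(\operatorname{End}V).$$
The target is a split projective space. The general fibre of $Y\dashrightarrow X$ is the open set $H/H_0\subset\mathbb P(\mathfrak{sl}_2)$. So this map is $\mu$-linear of dimension 2.

Let $S$ be the span of the middle coefficients of $f$. Recording the middle coefficients, together with the other coefficients modulo $S$, gives a point of an $H_0$-equivariant vector bundle $E$ over an open subset of $\mathbb P(V\otimes B^\circ)$. Put $Y'=E/H_0$. Then $Y'\succeq\operatorname{Gr}(\epsilon,V)$ by (F2) and Lemma 14.

A general fibre of $Y\dashrightarrow Y'$ is the affine space $\{(1+\nu)f:\nu\in\operatorname{Hom}(V/S,S)\}$. Since $h_fS\subset S$, we have
$$h_{(1+\nu)f}=(1+\nu)h_f(1-\nu)=h_f+[\nu,h_f].$$
The eigenvalues of $h_f$ on $S$ and on $V/S$ are disjoint, so $\nu\mapsto[\nu,h_f]$ is an automorphism of $\operatorname{Hom}(V/S,S)$. Also $h_f\notin\operatorname{Hom}(V/S,S)$. Therefore $Y\dashrightarrow Y'$ is $\mu$-linear of dimension $\dim S\cdot(N-\dim S)\ge2$. Lemma 6 gives $X\succeq Y'\succeq\operatorname{Gr}(\epsilon,V)$.

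If $N>e+1$, map a curve to its span in $\operatorname{Gr}(e+1,V)$, and apply the case just proved to the generic fibre. This gives $X\succeq\operatorname{Fl}(\epsilon,e+1;V)$. Since $\epsilon\mid e+1$, Lemma 3 finishes both cases.

### Step 3: the remaining cases

By (1) and Steps 1 and 2, we may assume $3\le N=i\le e$. Put $g=(\epsilon,N)$.

Suppose first that $\delta=N(e+1-N)\ge5$. We apply Lemma 7 with $j=g$.

*Generic freeness.* The tensors of rank $N$ in $\mathbb P(V\otimes B_e)$ form an $H$-equivariant $\operatorname{Aut}P$-torsor over $\operatorname{Gr}(N,B_e)$. So it suffices that $H$ act generically freely on this Grassmannian. The Wronskian is an equivariant morphism $\operatorname{Gr}(N,B_e)\to\mathbb P(B_\delta)$. It is linear in the Plücker coordinates, hence finite, and it is surjective because the dimensions agree. A general set of $\delta\ge5$ points of $\mathbb P^1$ has trivial stabilizer, which proves generic freeness.

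*The index.* The universal curve descends to a morphism of degree $e$ from a smooth conic $C$ to $P'$. Since $C$ has a zero-cycle of degree 2, the index of $P'$ divides 2. If $e$ is even, $\mathcal O_{P'}(1)$ pulls back to the class of $\omega_C^{-e/2}$, which is an actual line bundle on $C$. The Brauer obstruction is compatible with pullback, so $P'$ is then split. In both cases $\operatorname{ind}P'\mid g$.

*The quotient.* Write $V_K=S\oplus\bar V$, so that $\dim\bar V=N-g\ge2$. The projection $\mathbb P(V_K\otimes B_e)\dashrightarrow\mathbb P(\bar V\otimes B_e)$ is an $H$-equivariant vector bundle over a base on which $H$ acts generically freely. The group $U_S$ acts on its fibres by translations, through the linear map $\nu\mapsto\nu\bar f$. Hence, over $K$,
$$X_K/U_S\succeq\bar M_0(\mathbb P(\bar V),e).$$
The index of $\bar V$ divides $\dim S=g$, and so divides $\epsilon$. By Step 1 the right side is $K$-rational. Lemmas 7 and 3 give $X\succeq\operatorname{Gr}(g,V)\succeq G_g$.

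If $\delta\le4$, then $(N,e)$ is $(3,3)$ or $(4,4)$, and $g=1$.

*The case $(3,3)$.* Send a nodal cubic to its node. The generic fibre over $P$ is birational to the linear system of cubics singular at that point, which is a split $\mathbb P^6$. So $X\succeq P$.

*The case $(4,4)$.* A general rational quartic lies on a unique quadric. This quadric is smooth, and the curve has type $(1,3)$ on it. Smooth quadrics with a chosen ruling correspond to planes meeting the Klein quadric in a smooth conic. We obtain a dominant map $X\dashrightarrow\operatorname{Gr}(3,\wedge^2V)$ whose generic fibre is birational to $|\mathcal O(1,3)|$.

The class $\mathcal O(0,2)$ is an actual line bundle, being the pullback of the anticanonical bundle of a conic. So $|\mathcal O(1,3)|$ is Brauer equivalent to $|\mathcal O(1,1)|=\operatorname{Gr}(3,V)$. By (F2), (F1) and Lemma 3,
$$X\succeq\operatorname{Gr}(3,\wedge^2V)\times\operatorname{Gr}(3,V)\succeq\operatorname{Gr}(3,V)\succeq G_1 .$$
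This completes the proof of Theorem 13. ∎

## 7. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Call a factor *critical* if it is $\operatorname{Sym}^dP$ with $i=N$ and $N\mid d$. Critical factors do not affect $g$. By Lemma 3 and Theorems 10 and 13, the product $X'$ of the other factors satisfies $X'\succeq G_g$.

Suppose that $g<N$. Over $k(G_g)$ the index of $P$ divides $g$, so every critical factor becomes rational by Corollary 5. Hence $X\succeq G_g$.

If $g=N$, the critical factors are already rational over $k$ in the three listed cases, by Propositions 12, 11 and 9(b) respectively. ∎

*Proof of Corollary 2.* The index of $P$ over the function field of a variety is a stable birational invariant of that variety. For $G_g$ it equals $g$, by the index reduction formula [B]. Together with Theorem 1, this gives part 1. Part 2 follows from Theorem 13 and Lemma 3 by comparing dimensions.

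For part 3, put $g=(d,i)$ and $\delta=g(i-g)$. The varieties $P$ and $Q$ have the same index over every extension of $k$. So (F1) gives
$$G_g(P)\times\mathbb A^\delta\approx G_g(P)\times G_g(Q)\approx G_g(Q)\times\mathbb A^\delta .$$
Since $d\nmid i$, we have $d\ge2g$, and so $\dim\operatorname{Sym}^dP\ge2\delta$. Since $N\nmid d$, Theorem 10 applies to both $P$ and $Q$, and the result follows. ∎
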